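\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}{\tfrac{\delta}{4}}
\newcommand{\hd}{\tfrac{\delta}{2}}
\newcommand{\ai}{a^{\mathrm{int}}}
\newcommand{\fk}{\textsc{fk}}
\newcommand{\tfim}{\textsc{tfim}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[Pathwise Cauchy--Riemann equations]
{Pathwise Cauchy--Riemann equations in the transverse Ising chain}
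\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bj\"ornberg showed that the \fk-observable and the spin-observable of
the critical transverse-field Ising chain are s-holomorphic. We give a
short, self-contained proof of both theorems. In each case the
Cauchy--Riemann equation is the expectation of an exact identity which
holds configuration by configuration.
\end{abstract}

\maketitle

\section{Introduction}

Proofs of conformal invariance for the critical planar Ising model
start from the fermionic observables of Smirnov~\cite{smi} and of
Chelkak and Smirnov~\cite{ch-sm}. These weight a random curve by a
phase that records its winding. They are useful because they obey a
strong discrete form of the Cauchy--Riemann equations, called
s-holomorphicity.

The same approach applies to the transverse-field Ising model (\tfim)
on a chain, whose Hamiltonian is written in terms of Pauli matrices as
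\[
-\mathcal H_N=J\sum_{x=1}^{N-1}\sigma^{(3)}_x\sigma^{(3)}_{x+1}
+h\sum_{x=1}^N\sigma^{(1)}_x .
\]
The model is critical at $h=J$~\cite{pfeuty}, and it has graphical
representations built from Poisson processes on vertical lines in
$\CC$. Using these, Bj\"ornberg~\cite{bjo} defined an \fk-observable
and a spin-observable and proved that both are s-holomorphic. His
proofs expand difference quotients to first order and compare winding
angles in a list of local pictures.

Here we differentiate before taking expectations. For a fixed
configuration, the vertical derivative and the jumps of the integrand
are constant multiples of the \emph{same} integrand on a neighbouring
line. For the \fk-observable this comes from the phase of a U-turn and
the equality $2/\sqrt2=\sqrt2$. For the spin-observable it comes from
the fact that, up to a deterministic factor, the phase is the parity of
the number of Poisson points directly above the end of the path.
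The only results we quote are Mecke's formula for Poisson processes and
the fact that a simple closed polygon turns through $\pm2\pi$.

\subsection*{Outline and main contributions}
Section~\ref{graph-sec} describes the two representations.
Section~\ref{s-hol-sec} reduces s-holomorphicity to the pathwise
identity~\eqref{pathwise}. Sections~\ref{fk-sec} and~\ref{spin-sec}
verify that identity for the two observables. The outcome is
Theorems~\ref{fk-thm} and~\ref{spin-thm}, which are the two main
theorems of~\cite{bjo}, for the same domains and marked points.
Remark~\ref{corner-rk} explains how the statements have to be read at
finitely many exceptional points.

\subsection*{Bibliographical remark}
Li~\cite{li} obtained the \fk-theorem independently, and used it to
prove convergence of the interface. He also works with functions on
the medial lines, as we do. Li and Mahfouf~\cite{li-ma} later derived
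s-holomorphicity for Kadanoff--Ceva order--disorder
correlators~\cite{ka-ce} in the \tfim. That is the shortest earlier
approach that we know of, and we compare with it in
Section~\ref{disc-sec}.

Two ideas below are not new. Reconnecting two strands so as to gain or
lose a loop is Smirnov's argument~\cite{smi}, and is used in~\cite{bjo}.
Converting a winding phase into a parity of crossings goes back to
Whitney~\cite{whitney}. In the classical model it links winding
observables to order--disorder correlators~\cite[Lemma~3.1]{cck} and to
fermion operators~\cite{hkz}, and our formula~\eqref{product} is an
explicit instance of that link. Our contribution is the pathwise
formulation and the short verifications it permits.

\section{Graphical representations of the TFIM}\label{graph-sec}

We need only the description of the representations. For their
relation to $\mathcal H_N$, see~\cite[Section~2]{bjo}. Fix $\delta>0$
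and take $h=J=\frac1{2\delta}$. Points of $\delta\ZZ+i\RR$ are
\emph{black}, points of $\hd+\delta\ZZ+i\RR$ are \emph{white}, and both
are called \emph{lattice points}. Points of $\qd+\hd\ZZ+i\RR$ are
\emph{medial}. Each medial line is directed, $\up$ or $\dn$, so that it
has black on its left. The letter $s$ always denotes a sign $\pm1$.
For a function $f$ we write $\dot f(z)=\frac{d}{dt}f(z+it)|_{t=0}$, and
$f(z\pm i0)$ for the limits from above and below.

Both representations use a Poisson process $\xi$ of \emph{marks} on
finitely many bounded black and white segments. We write $\EE$ for its
expectation and $r(z)$ for its rate, with $r=0$ off these segments.
Almost surely no two marks have the same height, and no mark has any
given height. Mecke's formula~\cite[Theorem~4.1]{la-pe} states that
\begin{equation}\label{mecke}
\EE\sum_{z\in\xi}g(\xi,z)=\int\EE\big[g(\xi\cup\{z\},z)\big]\,r(z)\,|dz|
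\end{equation}
for measurable $g$ with $\EE\sum_{z\in\xi}|g(\xi,z)|<\infty$.

\subsection{FK-representation}\label{fk-rep}

Here the rate is $\frac1{\delta\sqrt2}$ on both colours. At each mark
$z$, cut the two medial lines through $z\pm\qd$. Join the two upper
ends by a horizontal segment just above $z$, and the two lower ends by
one just below $z$. The two lines have opposite directions, so this
produces disjoint simple directed curves. They are the boundaries
between primal and dual \fk-clusters. Each closed loop has weight
$\sqrt2$.

\subsection{Random-parity representation}\label{rp-rep}

Here the rate is $0$ on black and $J$ on white segments, and a mark $w$
is drawn as a \emph{bridge} $[w-\hd,w+\hd]$. Two black points are given
as \emph{sources}. The \emph{switching points} are the sources and the
endpoints of the bridges, where coinciding points cancel in pairs.

Suppose that every black segment contains an even number of switching
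points. On each segment join the first to the second, the third to the
fourth, and so on. If the union $I$ of these intervals has length
$|I|$, the weight of the configuration is $e^{-2h|I|}$. When no points
have been cancelled, $I$ and the bridges together form a simple path
between the sources and some simple loops, all disjoint. If some
segment contains an odd number of switching points, the weight is $0$.
Note that the weight varies continuously as a source moves along its
segment.

\section{S-holomorphic functions}\label{s-hol-sec}

\subsection{Discrete domains}

A \emph{rectangular} path is made of finitely many horizontal and
vertical segments. Its \emph{winding} is the sum of its turning angles,
left turns being positive. A \emph{domain} $\Om$ is the bounded open
set enclosed by a simple closed rectangular path whose vertical sides
are black or white. It is a \emph{dual domain} if all these sides are
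white. It is a \emph{Dobrushin domain}, with medial boundary points $a$
and $b$, if they are black on the clockwise arc from $a$ to $b$ and
white on the other arc. Marks are placed in the open set $\Om$ only.

If a lattice point $z$ lies in $\Om$, then so do $z\pm\qd$. If a medial
point $c$ lies in $\Om$ and $c+s\qd$ does not, then $c+s\qd$ is on a
vertical side. Hence, for all but finitely many medial $c\in\Om$,
\begin{equation}\label{outside}
c+s\qd\notin\Om\quad\Longrightarrow\quad c+s\hd\notin\cOm .
\end{equation}

All simple paths through $\Om$ between two given boundary points, with
given initial and final directions, have the same winding. Indeed, a
fixed arc outside $\Om$ completes them to simple closed polygons with a
common orientation, and such a polygon turns through $2\pi$ or $-2\pi$
according to its orientation~\cite{hopf}.

\subsection{S-holomorphic functions}

Let $F^\up$ and $F^\dn$ denote the orthogonal projections of $F$ onto
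the perpendicular lines $\ell(\up)=e^{-i\pi/4}\RR$ and
$\ell(\dn)=e^{i\pi/4}\RR$. For medial $c$ we put $\ell(c)=\ell(\alpha)$,
where $\alpha$ is the direction of the medial line through $c$. The
following is~\cite[Definition~3.1]{bjo}.

\begin{definition}
A function $F$ on the lattice points of $\cOm$ is s-holomorphic at a
lattice point $z\in\Om$ if
\begin{equation}\label{sh1}
F^\alpha(z)=F^\alpha(z+s\hd)\qquad(s=\pm1),
\end{equation}
where $\alpha$ is the direction of the medial line through $z+s\qd$, and
\begin{equation}\label{sh2}
\begin{split}
\dot F^\up(z)&=\tfrac i\delta\big(F^\dn(z+\hd)-F^\dn(z-\hd)\big),\\
\dot F^\dn(z)&=\tfrac i\delta\big(F^\up(z+\hd)-F^\up(z-\hd)\big).
\end{split}
\end{equation}
\end{definition}

Where a right-hand side of~\eqref{sh2} is discontinuous in the vertical
direction, we read the equation as saying that each one-sided
derivative equals the corresponding one-sided limit. See
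Remark~\ref{corner-rk}.

Consider now a measurable function $\ph(\xi;c)\in\ell(c)$ of the marks
and of a medial point $c$, vanishing for $c\notin\cOm$. Let $E$ be a
finite set of medial points. We call $\ph$ \emph{regular off $E$} if it
is piecewise $C^1$ along the medial lines in $\Om\setminus E$, if it
jumps there only where one of $c\pm\qd$ is a mark, and if $|\ph|$ and
$|\dot\ph|$ are at most $C^{1+|\xi|}$ for some constant $C$. The jump
caused by a new mark at $z=c+s\qd$ is denoted
\[
D_s\ph(\xi;c)=\ph(\xi\cup\{z\};c+i0)-\ph(\xi\cup\{z\};c-i0).
\]
We often omit $\xi$ from the notation.

\begin{proposition}\label{criterion}
Let $\ph$ be regular off $E$. Suppose that for all but finitely many
medial $c\in\Om$, almost surely,
\begin{equation}\label{pathwise}
\dot\ph(c)+\sum_{s=\pm1}r(c+s\qd)\,D_s\ph(c)
=\tfrac i\delta\big(\ph(c+\hd)-\ph(c-\hd)\big),
\end{equation}
terms with $r=0$ being omitted. Then
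\[
F(z)=\EE\big[\ph(z-\qd)+\ph(z+\qd)\big]
\]
is s-holomorphic at every lattice point $z\in\Om$ such that neither of
$z\pm\qd$ is in $E$.
\end{proposition}

\begin{proof}
Put $f=\EE\ph$, and take a medial segment in $\Om\setminus E$ from $c_1$
up to $c_2$. The increment of $\ph$ along it is the integral of
$\dot\ph$ plus the sum of the jumps. Take expectations,
apply~\eqref{mecke} to the jumps, and use~\eqref{pathwise}. This gives
\[
f(c_2)-f(c_1)=\frac i\delta\int_{c_1}^{c_2}
\big(f(c+\hd)-f(c-\hd)\big)\,|dc| .
\]
Since $f$ is bounded, it is uniformly Lipschitz on such segments. Hence
$f$ has one-sided limits everywhere, and is continuous except at the
finitely many medial points of $E\cup\partial\Om$. We may therefore
differentiate, one-sidedly where the integrand is discontinuous, to get
\begin{equation}\label{cr}
\dot f(c)=\tfrac i\delta\big(f(c+\hd)-f(c-\hd)\big),
\qquad c\in\Om\setminus E .
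\end{equation}
As $f(c)\in\ell(c)$, the two projections of $F(z)$ are $f(z\pm\qd)$.
Thus both sides of~\eqref{sh1} equal $f(z+s\qd)$, and~\eqref{sh2}
is~\eqref{cr} at $c=z\pm\qd$.
\end{proof}

\begin{remark}\label{corner-rk}
The proof gives~\eqref{sh2} with ordinary derivatives unless one of
$z\pm\frac{3\delta}4$ lies in $E\cup\partial\Om$. In our two theorems
this leaves only the neighbours of reflex corners of $\Om$ and, for the
spin-observable, the points $\ai\pm\delta$ of Section~\ref{spin-sec}.
The one-sided reading is not spelled out in~\cite{bjo}, but it cannot
be avoided. We have computed both one-sided derivatives, so the literal
equation holds \emph{exactly} when its right-hand side is continuous.
Beside a reflex corner, for instance, a medial line leaves the domain,
and $f$ in general jumps to $0$ there.
\end{remark}

\section{The FK-observable}\label{fk-sec}

\subsection{Definition}

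Take a Dobrushin domain $(\Om,a,b)$ and draw the curves of
Section~\ref{fk-rep} in it. Medial lines that end on the boundary are
joined in adjacent pairs, across white points on the black arc and
across black points on the white arc. As in~\cite[Section~4.1]{bjo},
the marked points are placed so that this leaves a path
$\gamma=\gamma(\xi)$ from $a$ to $b$, finished off by a fixed turn so
that it ends pointing to the right. The remaining curves are loops, and
$L(\xi)$ is their number. For a medial point $c\in\gamma$, let $W(c)$
be the winding of $\gamma$ from $c$ to $b$, and set
\[
\ph(\xi;c)=(\sqrt2)^{L(\xi)}\,\mathbf 1\{c\in\gamma\}\,e^{iW(c)/2}.
\]

\begin{definition}
The \fk-observable is
\[
F^{\mathrm{FK}}(z)=
\frac{\EE\big[\ph(z-\qd)+\ph(z+\qd)\big]}{\EE\big[(\sqrt2)^{L}\big]} .
\]
\end{definition}

The two terms are the functions $\Phi^\up_\delta(z)$ and
$\Phi^\dn_\delta(z)$ of~\cite[Definition~4.1]{bjo}, in some order.

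\subsection{S-holomorphicity}

\begin{theorem}\label{fk-thm}
In any Dobrushin domain, $F^{\mathrm{FK}}$ is s-holomorphic at every
lattice point of $\Om$.
\end{theorem}

One identity covers both colours and both directions.

\begin{lemma}\label{fk-lem}
Let $c$ be medial with $z=c+s\qd\in\Om$, and let $c'=c+s\hd$. Then
almost surely $D_s\ph(c)=is\sqrt2\,\ph(c')$.
\end{lemma}

\begin{proof}
Write $\tilde\ph=\ph(\xi\cup\{z\};\cdot)$. The new mark does not alter
$\gamma$ before its first visit to $\{c,c'\}$, or after its last visit.
Since the total winding of the path does not depend on the marks, $W$
is unchanged on both of these parts.

Suppose that $c'\notin\gamma$. The two points $c\pm i0$ are then either
both off the new path, or both on it with the same $W$. So both sides
of the identity vanish.

Suppose that $c'\in\gamma$. The new curves make a U-turn on each side
of $z$. Traversed from $c$ to $c'$, the upper one winds by $s\pi$ and
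the lower one by $-s\pi$. Hence
$\tilde\ph(c\pm i0)=\pm is\,\tilde\ph(c'\pm i0)$, whatever the
direction of the curves, and
\[
D_s\ph(c)=is\big(\tilde\ph(c'+i0)+\tilde\ph(c'-i0)\big).
\]
If $c\notin\gamma$, the mark splices the loop through $c$ into
$\gamma$, and each term in the bracket equals $\ph(c')/\sqrt2$. If
$c\in\gamma$, the part of $\gamma$ between $c$ and $c'$ becomes a new
loop. This loop contains exactly one of $c'\pm i0$, so the terms are
$0$ and $\sqrt2\,\ph(c')$. Either way their sum is $\sqrt2\,\ph(c')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fk-thm}]
Modulo $2\pi$ we have $W=-\frac\pi2$ on upward lines and
$W=\frac\pi2$ on downward lines, so $\ph(c)\in\ell(c)$. Each mark
changes $L$ by at most one, and $\ph$ is constant between adjacent
marks. Thus $\ph$ is regular off $E=\varnothing$, with $\dot\ph=0$.
If $c+s\qd\in\Om$, then Lemma~\ref{fk-lem} gives
\[
r(c+s\qd)\,D_s\ph(c)=\tfrac{is}\delta\,\ph(c+s\hd).
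\]
Otherwise both sides vanish, by~\eqref{outside}. Summing over $s$
gives~\eqref{pathwise}, and Proposition~\ref{criterion} applies.
\end{proof}

\section{The spin-observable}\label{spin-sec}

\subsection{Definition}

Now let $\Om$ be a dual domain, and let $b$ be the lower endpoint of one
of the black segments of $\cOm$. The point $a\ne b$ is of one of two
kinds. Either it is a black boundary point, and we put $\ai=a$, or it
is a white point on a vertical side, and $\ai=a\pm\hd$ is its black
neighbour in $\Om$.

For black $u\in\cOm$, let $X(u)=X(\xi;u)$ be the weight from
Section~\ref{rp-rep}, on the black segments of $\cOm$, with sources
$\ai$ and $u$. When $X(u)\neq0$, let $\gamma$ be the path between the
sources, preceded by $[a,\ai]$. Write $W(u)$ for its winding. For
$w=u\pm\hd$, write $W(u,w)$ for the winding of $\gamma$ followed by the
half-edge $[u,w]$.

\begin{definition}
The spin-observable is $F^{\mathrm{sp}}(z)=\EE[Y(z)]/\EE[Y(b)]$, where
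for black $u\in\cOm$ and white $w\in\cOm$
\[
Y(u)=X(u)\,e^{-iW(u)/2},\qquad
Y(w)=\frac1{\sqrt2}\sum_{u=w\pm\delta/2\,\in\,\cOm}
X(u)\,e^{-iW(u,w)/2}.
\]
\end{definition}

This is~\cite[Definition~5.1]{bjo}; at most one term in the last sum is
non-zero. For $u=\ai$ the path degenerates, and~\cite{bjo} has separate
conventions. Of these we use only that the contribution of $\ai$ to
$Y(w)$ is still that of a path ending with $[\ai,w]$, with a bounded
real weight.

\subsection{S-holomorphicity}

\begin{theorem}\label{spin-thm}
For $(\Om,a,b)$ as above,\footnote{The statement of
\cite[Theorem~5.2]{bjo} has the word `primal', but it refers to the
dual domains in which the observable is defined.}
$F^{\mathrm{sp}}$ is s-holomorphic at every lattice point of $\Om$
other than $\ai$ and $\ai\pm\hd$.
\end{theorem}

All the topology we need is in the next lemma.

\begin{lemma}\label{parity-lem}
Let $\Gamma$ be a simple rectangular path which comes in horizontally
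from $-\infty$ and ends at $w$ with a horizontal segment. Let $\Lambda$
be a finite union of disjoint simple rectangular loops avoiding
$\Gamma$. Assume that no vertical segment of $\Gamma\cup\Lambda$ is on
the vertical line through $w$. If $\Gamma$ has winding $\theta$, and
$n$ points of $\Gamma\cup\Lambda$ lie directly above $w$, then
$\lfloor\theta/2\pi\rfloor\equiv n\pmod 2$.
\end{lemma}

\begin{proof}
Let a point $p$ run along $\Gamma$. We inspect it when it is on a
horizontal segment and not in line with any vertical one. Let
$\theta(p)\in\pi\ZZ$ be the winding so far. Let $n(p)$ count the points
directly above $p$ that lie on $\Lambda$ or on the part of $\Gamma$
already traversed. Both are $0$ at the start.

When $p$ passes or turns below a vertical segment, the two horizontal
segments attached to it change $n(p)$ by $0$ or $\pm2$. As $p$ never
crosses $\Gamma$ or $\Lambda$, the only other change occurs when $p$
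itself makes a vertical step, and comes from the horizontal segment it
has just left. That segment is now above $p$ exactly when $p$ has
stepped down and reversed its direction. These are also exactly the
steps in which $\theta(p)$ moves between $2\pi k-\pi$ and $2\pi k$ for
some $k\in\ZZ$. So $n(p)$ and $\lfloor\theta(p)/2\pi\rfloor$ change
parity together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spin-thm}]
Write a medial point of $\cOm$ as $c=u+s\qd$ with $u$ black, and let
$w=u+s\hd$ be its white neighbour. If $c\in\Om$ then $u\in\Om$, since
the vertical sides are white. The winding $W(b)$ is deterministic. Put
\[
\ph(c)=X(u)\,e^{i(W(b)-W(u,w))/2},
\]
and $\ph=0$ outside $\cOm$. Paths arrive at $b$ pointing down, so
$W(b)-W(u,w)=-s\frac\pi2$ modulo $2\pi$, and $\ph(c)\in\ell(c)$. Let
$E=\{\ai\pm\qd\}$.

\smallskip\noindent\emph{The last turn.}
For $u\neq\ai$, let $\eps=1$ if $\gamma$ reaches $u$ from below and
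$\eps=-1$ if from above. The turn into $[u,w]$ is
$-\eps s\frac\pi2$, so
\begin{equation}\label{turn}
\ph(u+s\qd)=e^{i\eps s\pi/4}\,e^{iW(b)/2}\,Y(u).
\end{equation}
Summing over $s$ shows that
$\ph(z-\qd)+\ph(z+\qd)=\sqrt2\,e^{iW(b)/2}Y(z)$ for black $z\ne\ai$. For
white $z$ the same holds by definition. Away from $\ai$, therefore,
$F^{\mathrm{sp}}$ is the function $F$ of Proposition~\ref{criterion}
divided by the positive constant $\sqrt2\,\EE[X(b)]$. It remains to
check that $\ph$ is regular off $E$ and satisfies~\eqref{pathwise}.

Away from the other switching points, raising $u$ changes $|I|$ at rate
$\eps$ and leaves the winding unchanged. Also
$\ph(c)=i\eps s\,\ph(c-s\hd)$ by~\eqref{turn}. Hence
\begin{equation}\label{drift}
\dot\ph(c)=-2h\eps\,\ph(c)=-2h\,is\,\ph(c-s\hd).
\end{equation}

\smallskip\noindent\emph{The jumps.}
Fix a simple rectangular path $\tau$ which comes in horizontally from
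$-\infty$, ends at $a$, and has no white vertical segment. Choose it
outside $\cOm$ except for its endpoint. (If $a$ is a reflex corner, let
it end with a short piece of the horizontal side at $a$.) Let
$n(\xi;w)$ be the number of points of $\xi\cup\tau$ directly above $w$.

Suppose that $u\in\Om$ is neither $\ai$ nor the endpoint of a bridge,
and that $X(u)\ne0$. Apply Lemma~\ref{parity-lem} to
$\Gamma=\tau\cup\gamma\cup[u,w]$ and the loops of the configuration.
Every bridge belongs to $\gamma$ or to a loop, so $n=n(\xi;w)$. The
winding of $\Gamma$ is $W(u,w)$ plus a constant, and by the lemma it
equals $(1-s)\frac\pi2+2\pi n$ modulo $4\pi$. Thus, for a constant
$\kappa$ of modulus one,
\begin{equation}\label{product}
\ph(\xi;c)=\kappa\,e^{is\pi/4}\,(-1)^{n(\xi;w)}\,X(\xi;u).
\end{equation}
This also holds when $X(u)=0$. The factor $X$ is continuous in $u$, and
$w$ does not meet $\tau$ while $c\in\Om\setminus E$. So $\ph$ jumps
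only when $w$ passes a mark. Together with~\eqref{drift}, this shows
that $\ph$ is regular off $E$.

Now let $w\in\Om$, and let $v=w+s\hd$ be its other black neighbour.
A new bridge at $w$ cancels the switching point $u$ and creates one at
$v$, so $X(\xi\cup\{w\};u)=X(\xi;v)$. The new mark is counted by $n$
from just below $w$, but not from just above. Using~\eqref{product}
first at $c\pm i0$ and then at $c+s\hd=v-s\qd$, we get almost surely,
provided $u,v\ne\ai$,
\begin{equation}\label{jump}
D_s\ph(c)=2\kappa\,e^{is\pi/4}(-1)^{n(\xi;w)}X(\xi;v)
=2is\,\ph(c+s\hd).
\end{equation}

By~\eqref{drift} and~\eqref{jump}, the left-hand side
of~\eqref{pathwise} equals
\begin{equation}\label{general}
2is\big(J\,\ph(c+s\hd)-h\,\ph(c-s\hd)\big).
\end{equation}
This remains true when $w\notin\Om$, since then $r(w)=0$ and,
by~\eqref{outside}, $\ph(c+s\hd)=0$. As $2h=2J=1/\delta$, we have
proved~\eqref{pathwise}.
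\end{proof}

\section{Discussion}\label{disc-sec}

\subsection{Comparison with earlier proofs}

For the \fk-observable, \cite{bjo} introduces two auxiliary observables
for horizontal passages. One case analysis expresses the observable in
terms of them, a second does the same for its derivative, and they are
then eliminated. Lemma~\ref{fk-lem} replaces all three steps. For the
spin-observable, \cite{bjo} follows the winding through six local
pictures, for one colour and one direction. All of these are contained
in~\eqref{product}, which no longer refers to how the path and the
loops are connected. Neither of our proofs has an error term to
estimate.

A proof by way of~\cite{li-ma} has three parts: constructing the
order--disorder correlators, deriving their local relation, and
identifying each of the two winding observables with a correlator. The
second part is short. In the classical model the third uses the
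coupling between \fk-clusters and spins, and a comparison of windings
with signs. Of all this we keep only the elementary
Lemma~\ref{parity-lem}. We use no spin model, disorder lines, double
covers or couplings.

\subsection{Other values of the couplings}

The equality $h=J$ entered only at the end of each proof. For general
$h,J>0$, run the \fk-representation with rate $\sqrt2\,h$ on black
segments and $\sqrt2\,J$ on white ones. Lemma~\ref{fk-lem} does not
involve the rates, so the left-hand side of~\eqref{pathwise} is again
\eqref{general}. For both observables, $f=\EE\ph$ therefore satisfies
\[
\dot f(c)=2is\big(J\,f(c+s\hd)-h\,f(c-s\hd)\big),
\]
in the same sense as~\eqref{cr}, where $s$ is such that $c+s\qd$ is
white. For applications of order--disorder correlators away from
criticality, see~\cite{li-ma}.

\end{document}
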